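# Singular Reduction of Quantum Algebras with \*-Involutions: A No-Ghost Theorem and the Deformation of States

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the reduction of Hermitian star products by a compact connected Lie group at a singular value of the momentum map. The only geometric assumption is that the points with finite stabilizer are dense in the constraint surface. The constraints need neither generate the vanishing ideal nor form a complete intersection. For a class of star products containing the strongly invariant Fedosov product we prove a no-ghost theorem: an observable annihilates all physical states if and only if it lies in the constraint ideal over the regular part. For Wick normalized star products, which always exist, we show that every classical state of the singular quotient is the classical limit of a physical state. Thus the reduction of states commutes with the classical limit.

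## 1 Introduction

This paper concerns the positivity of quantum reduction when the reduced phase space is singular. Let a compact connected Lie group $G$ act on a connected symplectic manifold $(M,\varpi)$ with equivariant momentum map $J$. Put $C=J^{-1}(0)$ and $M_{\rm red}=C/G$. On the quantum side we have $\mathcal A=C^\infty(M)[[\lambda]]$ with a Hermitian equivariant star product $(\star,\mathbf J)$, and the left ideal $\mathcal J$ generated by the quantum constraints $\mathbf J(\xi)$.

If $G$ acts freely on $C$, the theory is complete. Fedosov [9] and Bordemann, Herbig and Waldmann [3] construct a star product on $M_{\rm red}$, whose algebra is $\mathcal A^G/\mathcal J^G$. Its involution was studied by Gutt and Waldmann [11]. Esposito, Kraft and Waldmann [8] derive it from an involution of the BRST algebra. By the theorem of Bursztyn and Waldmann [6, 7], every classical state on $M_{\rm red}$ deforms into a quantum state.

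For linear actions and in gauge theory, however, $0$ is typically a singular value and $M_{\rm red}$ is a stratified space [19]. Bordemann, Herbig and Pflaum [2] extended the BRST construction to this case under two hypotheses: the components of $J$ generate the vanishing ideal of $C$, and their Koszul complex is acyclic. This method has been applied to linear torus actions [12] and to a lattice gauge model [16]. The first hypothesis is restrictive [1]. Without it, $\mathcal A^G/\mathcal J^G$ can contain non-zero classes which vanish over the whole regular part of $M_{\rm red}$. This raises two questions. Can a state concentrated at the singularities detect these spurious classes? And are there enough states near the singularities to recover the classical theory?

We answer both. A positive functional is called *physical* if the constraints lie in its Gel'fand ideal $\mathcal I_\omega$. Let $M_{\rm reg}$ be the open set of points with finite stabilizer, and assume that $C_{\rm reg}=C\cap M_{\rm reg}$ is dense in $C$. In [2] this assumption is combined with the generating hypothesis to obtain acyclicity. Here it is used alone. Our first result, Theorem 4.1, is

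$$
\bigcap_{\omega\text{ physical}}\mathcal I_\omega=\{f\in\mathcal A \mid f \text{ lies in the constraint ideal over } M_{\rm reg}\}. \tag{1.1}
$$

It holds whenever the equivariant characteristic class has no corrections beyond first order in $\lambda$. So positivity removes exactly the spurious classes. Our second result, Theorem 4.2, holds for the class which corresponds to normal ordering. It reads

$$
\{\omega|_{\lambda=0}\mid \omega\text{ a physical state}\}=\{\text{compactly supported probability measures on }M_{\rm red}\}. \tag{1.2}
$$

The measures may sit on the singular strata or accumulate at them in any way.

Reduction by means of states goes back to Dirac. It was developed for $C^*$-algebras by Grundling and Hurst [10], and for ordered \*-algebras with abelian symmetry by Schmitt and Schötz [18]. We know of no earlier form of (1.1) or (1.2) for singular non-abelian reduction.

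The proof of (1.1) rests on the fact that a polynomial in creation operators is injective in every \*-representation. This is an algebraic form of an identity of Newman and Shapiro [15]. For (1.2), the natural states at distance $t$ from a singular stratum have coefficients which diverge like $t^{-2k}$ in order $\lambda^k$. We subtract the divergent terms as in Hadamard's finite part. This can destroy positivity, but an invariant-theoretic estimate shows that one correction of first order restores it. We do not claim that the resulting reduced algebra is a star product algebra on $C^\infty(M_{\rm red})$, see Remark 4.6.

Section 2 collects the notions we need and transfers physical states to a symplectic slice. Section 3 treats linear actions. Section 4 contains the two theorems and their consequences for the reduced \*-algebra.

## 2 Preliminaries

### 2.1 Equivariant Star Products and the Constraint Ideal

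Star products are differential. We assume $\overline{f\star g}=\bar g\star\bar f$, and that $\mathbf J=J+O(\lambda)$ is real with

$$
[\mathbf J(\xi),f]_\star=\mathrm i\lambda\{J(\xi),f\},\qquad [\mathbf J(\xi),\mathbf J(\eta)]_\star=\mathrm i\lambda\mathbf J([\xi,\eta]).
$$

Throughout, $C_{\rm reg}$ is dense in $C$. We write $\mathcal A(U)$ and $\mathcal J(U)$ for the algebra and the constraint ideal over an open set $U$, and $\operatorname{Av}$ for the group average.

Let $e_a$ be a basis of $\mathfrak g$. By averaging, an invariant element of $\mathcal J$ has the form $\sum f^a\star\mathbf J(e_a)$ with equivariant coefficients. Since $\operatorname{tr}\operatorname{ad}=0$, it equals $\sum\mathbf J(e_a)\star f^a$. Hence

$$
\operatorname{Av}(\overline{\mathcal J})=\operatorname{Av}(\mathcal J)=\mathcal J^G , \tag{2.1}
$$

and $\mathcal J^G$ is a two-sided \*-ideal of $\mathcal A^G$. For invariant $U$ put $\mathcal Q(U)=\mathcal A(U)^G/\mathcal J(U)^G$. Away from $C$ the constraints generate the unit ideal, so these algebras are local over $M_{\rm red}$.

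On $M_{\rm reg}$ the value $0$ is regular. By [3], see also [8, Sect. 2.2], an equivariant prolongation $\operatorname{prol}$ from $C_{\rm reg}$ determines a deformed restriction

$$
\boldsymbol\iota^*\colon\mathcal A(M_{\rm reg})\longrightarrow C^\infty(C_{\rm reg})[[\lambda]] .
$$

It is a formal series of differential operators followed by restriction, and it deforms the ordinary restriction. Moreover, $\boldsymbol\iota^*f$ is the unique $\phi$ with $f-\operatorname{prol}\phi\in\mathcal J(M_{\rm reg})$. We set

$$
\mathcal J_{\rm reg}=\{f\in\mathcal A\mid f|_{M_{\rm reg}}\in\mathcal J(M_{\rm reg})\}=\{f\in\mathcal A\mid\boldsymbol\iota^*f=0\}.
$$

The *order* of $f$ on an open set $O\subseteq C_{\rm reg}$ is the $\lambda$-adic order $s\le\infty$ of $\boldsymbol\iota^*f|_O$. The coefficient of $\lambda^s$ is the *leading term*. Order at least $s$ means that $f\equiv\lambda^sg$ modulo $\mathcal J$ near $O$, so neither notion depends on the prolongation.

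On a Hermitian vector space $V$ we use the Wick product

$$
f\star g=\sum_\alpha\frac{\lambda^{|\alpha|}}{\alpha!}\,\partial_{\bar z}^\alpha f\;\partial_z^\alpha g , \tag{2.2}
$$

with the symplectic form normalized accordingly. A unitary representation of a compact, possibly disconnected, group $H$ has a momentum map $J_V(\xi)=\sum a_{jk}(\xi)z_j\bar z_k$. For every $\chi\in(\mathfrak h^*)^H$ the map $J_V+\lambda\chi$ is a quantum momentum map. All the notions above apply to this setting. Passing to Weyl ordering turns $J_V+\lambda\chi$ into $J_V+\lambda(\chi-\tau)$, where $\tau(\xi)=\frac12\operatorname{tr}a(\xi)$. For $x\in C$ let $\tau_x$ be this character for the action of $G_x$ on $T_xM$, with an invariant compatible complex structure.

We use the classification of Reichert and Waldmann [17]. Equivariant star products are classified, up to invariant equivalences which intertwine the quantum momentum maps, by a class in $[\varpi-J]+\lambda\mathrm H^2_G(M,\mathbb C)[[\lambda]]$. Here we drop their overall factor $1/\mathrm i\lambda$. Every equivariantly closed series $\varpi+\Omega-\mathbf J$ is realized by the Fedosov product with form $\Omega$ and quantum momentum map $\mathbf J$, and it represents the class of that product. In particular, the class is compatible with restriction to open sets and to subgroups. For $c\in\mathrm H^2_G(M)$ let $c_x\in(\mathfrak g_x^*)^{G_x}$ denote its restriction to the orbit of $x$.

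**Definition 2.1.** The pair $(\star,\mathbf J)$ is of *first order* if its class is $[\varpi-J]+\lambda c$ with $c\in\mathrm H^2_G(M,\mathbb R)$. It is *Wick normalized* if in addition $c_x=\tau_x$ for all $x\in C$.

Fedosov products with real $\Omega$ are Hermitian [14], so every real $c$ occurs. The strongly invariant Fedosov product has $c=0$. Wick normalized products always exist, because $\tau_x$ is the restriction of a fixed real multiple of the equivariant first Chern class of $TM$.

### 2.2 Physical States

A non-zero series in $\mathbb R[[\lambda]]$ is positive if its lowest non-zero coefficient is positive. A coefficientwise convergent sum or integral of non-negative series is again non-negative. To see this, consider the lowest coefficient which does not vanish almost everywhere.

For a positive functional $\omega$ the Cauchy–Schwarz inequality holds, and $\mathcal I_\omega=\{f\mid\omega(\bar f\star f)=0\}$ is a left ideal on which $\omega$ vanishes [5].

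**Definition 2.2 (Physical state).** A $\mathbb C[[\lambda]]$-linear functional $\omega=\sum_k\lambda^k\omega_k$, with compactly supported distributions $\omega_k$, is *physical* if it is positive and invariant and $\mathcal J\subseteq\mathcal I_\omega$. It is a *physical state* if also $\omega(1)=1$.

Invariance is automatic for connected groups. All $\omega_k$ are supported in $C$, and $\omega_0$ is a positive measure, which we also regard as a measure on $M_{\rm red}$. If $a$ is invariant, then $\omega_a(f)=\omega(\bar a\star f\star a)$ is again physical.

**Remark 2.3.** Let $\pi$ be a \*-representation of $\mathcal A$ on $\mathcal H$. Represent the BRST \*-algebra on $\Lambda^\bullet\mathfrak g_{\mathbb C}^*\otimes\mathcal H$ as in [8, Sect. 4]. The BRST charge maps $1\otimes\psi$ to $\sum e^a\otimes\pi(\mathbf J(e_a))\psi$, and its adjoint maps $1\otimes\psi$ to zero. So the physical functionals are the vector functionals of harmonic vectors of ghost number zero, subject to the continuity requirement.

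**Lemma 2.4.** *Let $\omega$ be physical, and let $f$ have order $s<\infty$ on an open set $O\subseteq C_{\rm reg}$. If the leading term of $f$ does not vanish $\omega_0$-almost everywhere on $O$, then $\omega(\bar f\star f)\ge c\lambda^{2s}$ for some real $c>0$.*

*Proof.* Write $f\equiv\lambda^sg$ near $O$. Choose a cutoff $0\le\theta\le\frac12$ supported there, with $\omega_0(\theta^2|g_0|^2)>0$. The element $1-\theta\star\theta$ has a Hermitian square root, which one finds order by order. Therefore

$$
\omega(\bar f\star f)\ge\omega(\overline{\theta\star f}\star\theta\star f)=\lambda^{2s}\big(\omega_0(\theta^2|g_0|^2)+O(\lambda)\big).\qquad\square
$$

### 2.3 Passage to a Symplectic Slice

Let $x\in C$ and $H=G_x$, and choose an $H$-invariant splitting $\mathfrak g=\mathfrak h\oplus\mathfrak m$. Let $V$ be the symplectic slice at $x$, with an invariant compatible complex structure, and put $Z=J_V^{-1}(0)$. By the Marle–Guillemin–Sternberg normal form, see [19], a neighbourhood of the orbit of $x$ is isomorphic to a neighbourhood of the zero section in

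$$
Y=(T^*G\times V)/\!/H=G\times_H(\mathfrak m^*\times V).
$$

Here $C$ corresponds to $G\times_H(\{0\}\times Z)$. Let $U\subseteq V$ be a small invariant convex open neighbourhood of $0$. Put $\tilde U=G\times_H(B\times U)$, where $B\subseteq\mathfrak m^*$ is a small ball. Then $(\tilde U\cap C)/G=(U\cap Z)/H$.

**Proposition 2.5.** *Let $(\star,\mathbf J)$ be of first order. Equip $V$ with the Wick product and with $J_V+\lambda\chi$, where $\chi=\tau_x-c_x$. Then there is a \*-isomorphism $\mathcal Q(\tilde U)\cong\mathcal Q(U)$ with the following properties.*

*i.) It is local over the reduced space and deforms the classical identification. It and its inverse are induced by formal series of continuous maps between invariant functions.*

*ii.) It identifies the physical functionals on $\tilde U$ with those on $U$.*

*Proof.* We first construct a model on $Y$. Equip $T^*G$ with the Weyl ordered star product of the bi-invariant connection [4]. It is Hermitian and $G\times G$-invariant. It has an equivariant \*-representation $\rho$ on $C^\infty(G)[[\lambda]]$, in which functions on $G$ act by multiplication and the momentum maps $J^L,J^R$ act by multiples of vector fields.

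Let $\mathcal T=C^\infty(T^*G\times V)[[\lambda]]$ carry the tensor product with the Wick product. The group $H$ acts freely, with quantum momentum map $K=J^R+J_V+\lambda\chi$. Regular reduction, with a $G\times H$-equivariant prolongation, identifies $\mathcal T^H/(\mathcal T\star K)^H$ with $C^\infty(Y)[[\lambda]]$. We obtain an equivariant star product on $Y$ whose quantum momentum map is the class of $J^L$. By (2.1) it is Hermitian and this map is real.

To find its class, use the chart $(m,h)\mapsto\exp(m)h$ with $m$ in a ball $B'\subseteq\mathfrak m$. There our product on $T^*G$ is equivalent to the tensor product of the Weyl–Moyal product on $T^*B'$ and the product on $T^*H$. The equivalence matches symbols of the same differential operator. Modulo $K$, every $H$-invariant element has a unique representative without derivatives along $H$. These representatives form a subalgebra and are determined by their values at $h=e$.

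Thus, over the chart, the reduced algebra is $C^\infty(T^*B'\times V)[[\lambda]]$ with the Weyl–Moyal product tensored with the Wick product. For $\xi\in\mathfrak h$, the element $J^L(\xi)$ becomes the quadratic momentum map of $T^*\mathfrak m$ plus $(J_V+\lambda\chi)(\xi)$. The complex trace of $\xi$ on $T^*\mathfrak m\cong\mathfrak m\otimes\mathbb C$ is zero. Hence the class restricts at $x$ to $\lambda(\tau_x-\chi)=\lambda c_x$.

Since $\tilde U$ retracts equivariantly onto the orbit, [17] gives an equivariant equivalence $T$ from $(\star,\mathbf J)$ to the model over $\tilde U$. The conjugate $\bar Tf=\overline{T\bar f}$ is another one, and $T(\bar T^{-1}T)^{-1/2}$ is one which commutes with conjugation. We may therefore work with the model.

For $F\in\mathcal T$ define

$$
u_g=(\rho(F)1)(g)\in C^\infty(V)[[\lambda]],\qquad\Theta(F)=\int_Gu_g\,\mathrm dg .
$$

As $\rho$ is a \*-representation, $\Theta$ commutes with conjugation and

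$$
\Theta(\bar F\star F)=\int_G\bar u_g\star u_g\,\mathrm dg. \tag{2.3}
$$

If $F$ is $G$-invariant, then $u_g$ is constant in $g$. So $\Theta$ is a homomorphism on $\mathcal T^G$, with right inverse $u\mapsto1\otimes u$. By Hadamard's lemma in the fibres of $T^*G$, applied order by order, each such $F$ is congruent to some $1\otimes u$ modulo $\mathcal T\star J^L$. Hence the kernel of $\Theta$ on $\mathcal T^G$ is $(\mathcal T\star J^L)^G$. Moreover,

$$
\Theta(F\star K)=\Theta(F)\star(J_V+\lambda\chi).
$$

Taking $H$-invariants gives the isomorphism, and i.) is clear from the construction.

Let $\omega$ and $\omega_V$ be corresponding invariant functionals which vanish on the constraint ideals. If $F\in\mathcal T^H$ represents $f$, then (2.3) gives

$$
\omega(\bar f\star f)=\int_G\omega_V(\bar u_g\star u_g)\,\mathrm dg .
$$

So positivity of $\omega_V$ implies positivity of $\omega$. Conversely, given $u$, take $F(\exp(m)h,v)=\theta(m)u(hv)$ with a real bump function $\theta$. Then $\omega(\bar f\star f)$ is a positive multiple of $\omega_V(\bar u\star u)$. This proves ii.). $\square$

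Point evaluations are positive for (2.2). If $H$ is finite, there are no constraints on $V$. So every orbit in $C_{\rm reg}$ supports a physical state.

## 3 Linear Actions and the Wick Star Product

In this section $V=\mathbb C^n$ is a unitary $H$-module such that $Z_{\rm reg}$ is dense in $Z$, and $\mathbf J=J_V+\lambda\chi$. Put $\mathcal W=\mathbb C[z,\bar z,\lambda]$ and $\mathcal L=\mathcal W\cap\mathcal J_{\rm reg}$.

For $t\in\mathbb C^\times$, the dilation

$$
(\delta_tg)(z,\lambda)=g(tz,|t|^2\lambda)
$$

is an automorphism of the Wick product, and $\delta_t\mathbf J=|t|^2\mathbf J$. We choose the prolongation invariant under dilations, so that $\boldsymbol\iota^*$ commutes with $\delta_t$. Give $z$ and $\bar z$ weight one and $\lambda$ weight two. For a smooth series $g$ defined near $0$, let $g_{(m)}\in\mathcal W$ be the part of weight $m$ of its Taylor series.

**Lemma 3.1.** *Suppose that $g$ has order at least $s\le\infty$ on the part of $Z_{\rm reg}$ inside a ball around $0$. Then every $g_{(m)}$ has order at least $s$ on $Z_{\rm reg}$.*

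*Proof.* As $t\downarrow0$, Taylor's theorem and the continuity of $\boldsymbol\iota^*$ give the asymptotic expansion

$$
\delta_t\boldsymbol\iota^*g\sim\sum_mt^m\boldsymbol\iota^*g_{(m)}
$$

in each order of $\lambda$ and at each point of $Z_{\rm reg}$. For small $t$ the left side vanishes in all orders below $s$. $\square$

### 3.1 Division by the Constraints

Write $J_V(e_a)=\sum_jA_{aj}(z)\bar z_j$. Up to a constant factor, the rows of $A(z)$ are the vectors $e_a\cdot z$. For $v\in Z_{\rm reg}$ the space $\mathfrak h\cdot v$ is isotropic of dimension $\dim H$. Hence $A(v)$ has complex rank $\dim H$.

Let $h\in\mathbb C[z]$ be a non-zero maximal minor of $A$. Denote by $\bar z''$ the variables belonging to its columns and by $\bar z'$ the others. Put $\mathcal N=\mathbb C[z,\bar z',\lambda]$, which is a subalgebra of $(\mathcal W,\star)$.

**Proposition 3.2.** *For every $p\in\mathcal W$ there are $k\ge0$ and $q\in\mathcal N$ with*

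$$
h^k\star p\equiv q\pmod{\mathcal W\star\mathbf J}. \tag{3.1}
$$

*One has $p\in\mathcal L$ if and only if $q=0$. Otherwise the leading term of $p$ is $h^{-k}q_0$, where $q_0$ is the lowest non-zero $\lambda$-coefficient of $q$.*

*Proof.* Let $\mathcal R$ be the space of all $p$ for which (3.1) can be solved. Note that $h^k\star p\in\mathcal R$ implies $p\in\mathcal R$. The identity

$$
h^{k+1}\star\bar z_j=(h\bar z_j-k\lambda\,\partial_jh)\star h^k \tag{3.2}
$$

shows that $\mathcal R$ is a left $\mathcal N$-module. It contains $1$, and by Cramer's rule it contains every $\bar z''_j$. For $q\in\mathcal N$ we get

$$
\bar z_j''\star q=q\star\bar z''_j+\lambda\,\partial q/\partial z_j''\in\mathcal R .
$$

By (3.2) again, $\mathcal R$ is stable under left multiplication by $\bar z''_j$. So $\mathcal R=\mathcal W$.

Now consider

$$
E=\{(z,w)\mid\operatorname{rank}A(z)=\dim H,\ A(z)w=0\}.
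$$

This is a vector bundle over a Zariski open subset of $V$. So it is smooth and irreducible of dimension $2n-\dim H$, and $(z,w')$ are birational coordinates on it. The map $v\mapsto(v,\bar v)$ embeds $Z_{\rm reg}$ into $E$ as a totally real submanifold of real dimension $2n-\dim H$. Therefore no non-zero polynomial in $(z,\bar z')$ vanishes on a non-empty open subset of $Z_{\rm reg}$.

It follows that a non-zero $q\in\mathcal N$ has leading term $q_0$. It also follows that left multiplication by $h^k$ preserves the order and multiplies the leading term by $h^k$. This gives the remaining claims. $\square$

Positivity allows us to cancel the factor $h^k$.

**Lemma 3.3.** *Let $\omega$ be a positive functional and let $u\in\mathbb C[z,\lambda]$ be non-zero. If $u\star p\in\mathcal I_\omega$, then $p\in\mathcal I_\omega$.*

*Proof.* For holomorphic $v$ one has $v\bar v=v\star\bar v$. So (2.2) gives the following identity, compare [15]:

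$$
\bar u\star u=\sum_\alpha\frac{\lambda^{|\alpha|}}{\alpha!}\,(\partial^\alpha u)\star\overline{\partial^\alpha u}.
$$

Each term is a positive multiple of a Hermitian square. The terms with $|\alpha|=\deg_zu$ add up to a positive scalar $c\in\mathbb R[\lambda]$. Therefore

$$
\omega(\overline{u\star p}\star u\star p)\ge c\,\omega(\bar p\star p).\qquad\square
$$

**Corollary 3.4.** *Every physical functional $\omega$ satisfies $\mathcal L\subseteq\mathcal I_\omega$.*

*Proof.* For $p\in\mathcal L$, Proposition 3.2 gives $h^k\star p\in\mathcal W\star\mathbf J\subseteq\mathcal I_\omega$. Now apply Lemma 3.3. $\square$

**Example 3.5.** Let $\mathrm{SU}(2)$ act on complex $2\times2$ matrices from the left. Then $Z=\mathbb R_{\ge0}\cdot\mathrm U(2)$, and the action is free on $Z\setminus\{0\}$. The momenta $K_a$ of the right $\mathrm{SU}(2)$-action are invariant and vanish on $Z$. They do not lie in $\mathcal J$, as one sees from quadratic Taylor terms. So the generating hypothesis of [2] fails.

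The two Casimir elements agree:

$$
\sum_aK_a\star K_a=\sum_a\mathbf J(e_a)\star\mathbf J(e_a).
$$

Thus the $K_a$ are non-zero classes in $\mathcal Q(V)$ which annihilate every physical state. Corollary 3.4 produces such conclusions without the help of a special identity.

### 3.2 Invariants of Low Degree

The next estimate will control the counterterms in Section 4.2.

**Proposition 3.6.** *Assume $V^H=0$. Let $p\in\mathcal W^H$ be homogeneous of weight $m$ and of order at least $s$, where $m\le2s+1$. If $m$ is odd, then $p\in\mathcal L$. If $m$ is even, then $p-c\lambda^{m/2}\in\mathcal L$ for some $c\in\mathbb C$.*

*Proof.* Decomposing under the dilations, we may assume that $p$ is an eigenvector of all $\delta_t$. Consider any invariant eigenvector $p\notin\mathcal L$, of order $r$ and with leading term $b$. Then

$$
b(tv)=t^i\,\bar t^{\,j}\,b(v)
$$

for integers $i,j$ whose sum is the weight of $p$ minus $2r$. We establish three facts about such leading terms.

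*i.) One has $i,j\ge0$. If $j=0$, then $b$ is an invariant rational function of $z$.*

By Proposition 3.2, $b$ is a polynomial in $\bar z'$ with coefficients rational in $z$. This gives the claims about $j$. By (2.1), $\bar p$ has leading term $\bar b$, so $i\ge0$ as well.

Suppose now that $j=0$. Away from the poles of $b$ we have $p\equiv\lambda^r(b+O(\lambda))$, with an invariant right side. Hence

$$
\bar p\star p-p\star\bar p\equiv\lambda^{2r+1}\big(|\mathrm db|^2+O(\lambda)\big).
$$

So either $|\mathrm db|^2$ vanishes on $Z_{\rm reg}$, or it is a leading term of the kind considered, with bidegree $(i-1,i-1)$.

*ii.) If $(i,j)=(0,0)$, then $b$ is constant.*

The bidegree $(-1,-1)$ is excluded by i.). So $\mathrm db$ vanishes on $Z_{\rm reg}$, which is Zariski dense in $V$.

*iii.) The bidegrees $(1,0)$ and $(0,1)$ do not occur.*

By conjugation it suffices to treat $(1,0)$. Then $|\mathrm db|$ is a constant $c$ on $Z_{\rm reg}$, by ii.). Euler's identity gives $|b(v)|\le c|v|$ on a dense subset of $Z_{\rm reg}$.

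By the Kempf–Ness theorem [13], the points of $Z$ have minimal norm in their $H_{\mathbb C}$-orbits. Moreover, $H_{\mathbb C}\cdot Z_{\rm reg}$ is the set of points with closed orbit and finite stabilizer, which is Zariski open. Since $b$ is $H_{\mathbb C}$-invariant, the bound $|b(z)|\le c|z|$ holds on a dense subset of $V$. So $b$ has no poles. It is then an invariant linear form, and $V^H=0$ forces $b=0$, a contradiction.

Under the hypothesis of the proposition, $i+j\le1$. So if $p\notin\mathcal L$, then $m=2r$ and $b$ is a constant $c$. The element $p-c\lambda^r$ has order greater than $r$, so it lies in $\mathcal L$ by i.). $\square$

## 4 Physical States on Singular Constraint Surfaces

We order stabilizers lexicographically by dimension and number of components, so that a proper closed subgroup is strictly smaller. In a slice we write $V=V_0\oplus N$ with $V_0=V^H$. Then $Z=V_0\times Z_N$. We take $U=U_0\times U_N$ to be a product of balls. The results of Section 3 apply to $N$.

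### 4.1 The No-Ghost Theorem

**Theorem 4.1.** *Let $G$ be compact and connected, let $C_{\rm reg}$ be dense in $C$, and let $(\star,\mathbf J)$ be Hermitian and of first order. For $f\in\mathcal A$ the following are equivalent:*

*i.) $\omega(\bar f\star f)=0$ for every physical functional $\omega$;*

*ii.) $f\in\mathcal J_{\rm reg}$.*

*Proof.* If $f\notin\mathcal J_{\rm reg}$, its leading term is non-zero at some point of $C_{\rm reg}$. The orbit of this point supports a physical state, and Lemma 2.4 shows that i.) fails.

Let $f\in\mathcal J_{\rm reg}$ and let $\omega$ be physical. The invariant element $a=\operatorname{Av}(\bar f\star f)$ lies in $\mathcal J_{\rm reg}$, and $\omega(\bar f\star f)=\omega(a)$. By the Cauchy–Schwarz inequality it suffices to prove $\omega_a=0$.

Suppose that $\omega_a\ne0$. Let $S\subseteq C$ be the closure of the union of the supports of its coefficients, and choose $x\in S$ with minimal stabilizer $H$. In the slice at $x$, the set $S$ lies in $V_0$.

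Choose real invariant cutoffs $\theta,\theta'$ with compact support in $\tilde U$, such that $\theta=1$ near the orbit of $x$ and $\theta'=1$ near the support of $\theta$. Replace $\omega$ by $\omega_{\theta'}$ and $a$ by $\theta\star a$. This does not change $\omega_a$ near $x$ and does not enlarge its support. By Proposition 2.5 we reach the following situation on $U$: the functional $\omega$ is physical, $a\in\mathcal J_{\rm reg}$ is invariant, and $\omega_a$ is non-zero and supported in $V_0$.

Expand $a$ in the variables of $N$ and in $\lambda$ into its parts $a_{(m)}$ of weight $m$, with coefficients in $C^\infty(U_0)$. The constraints involve only $N$. So for each $v\in U_0$, Lemma 3.1 applies to $a(v,\cdot)$ and gives $a_{(m)}(v,\cdot)\in\mathcal L$. The weight spaces of $\mathcal L$ are finite-dimensional. Hence $a_{(m)}$ is a finite sum $\sum\phi_i\star\ell_i$ with $\phi_i\in C^\infty(U_0)$ and $\ell_i\in\mathcal L$. Corollary 3.4 gives $a_{(m)}\in\mathcal I_\omega$.

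Put $R_K=a-\sum_{m\le K}a_{(m)}$. Then $\omega_a(g)=\omega(\bar R_K\star g\star R_K)$ for all $g$ and $K$. Let $\beta$ be a bump function on $N$ which equals one near $0$, and let $\beta_\varepsilon(z)=\beta(z/\varepsilon)$. As $\omega_a$ is supported in $V_0$,

$$
\omega_a(1)=\omega(\bar R_K\star\beta_\varepsilon\star R_K). \tag{4.1}
$$

Fix $k$. The coefficient of $\lambda^k$ on the right involves only $\omega_0,\dots,\omega_k$, the first $k+1$ coefficients of $R_K$, and a number of derivatives which does not depend on $K$. These coefficients of $R_K$ vanish to order at least $K+1-2k$ along $V_0$. Each derivative of $\beta_\varepsilon$ costs a factor $\varepsilon^{-1}$, and $\beta_\varepsilon$ is supported within distance $O(\varepsilon)$ of $V_0$. So for large $K$ this coefficient tends to zero as $\varepsilon\to0$.

The left side of (4.1) depends on neither $K$ nor $\varepsilon$. Thus $\omega_a(1)=0$, and the Cauchy–Schwarz inequality gives $\omega_a=0$. This is a contradiction. $\square$

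### 4.2 Deformation of Classical States

**Theorem 4.2.** *Let $G$ be compact and connected, let $C_{\rm reg}$ be dense in $C$, and let $(\star,\mathbf J)$ be Hermitian and Wick normalized. Then every compactly supported Borel probability measure on $M_{\rm red}$ is the classical limit $\omega_0$ of a physical state $\omega$.*

We deform the point masses with bounds that allow us to integrate them. Call a family $(\omega^y)$ of physical states, indexed by a Borel subset of the reduced space, *uniform* if the following hold:

- $\omega^y_0$ is the point mass at $y$;
- for each $k$, the distributions $\omega^y_k$ form an equicontinuous set;
- each function $y\mapsto\omega^y_k(f)$ is Borel.

Finitely many uniform families can be joined along a Borel partition. Uniformity is preserved by Proposition 2.5. It is also preserved by $\omega\mapsto\omega_\theta/\omega_\theta(1)$, if the invariant cutoff $\theta$ equals one on the orbits in question.

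The main step is to pass from a sphere to the cone over it.

**Proposition 4.3.** *Let $N$ be as in Section 3, with $N^H=0$, $\dim H>0$ and $\chi=0$. Let the ball $U_N$ have radius greater than $\varrho$. A uniform family on $U_N$ indexed by $(Z_N\cap\{|z|=\varrho\})/H$ gives rise to a uniform family indexed by $(Z_N\cap\{|z|\le\varrho\})/H$.*

*Proof.* To the vertex we assign evaluation at $0$, which is physical because $\chi=0$. Now let $\sigma$ be the given state at a point $y$ of the sphere, and let $0<t\le1$. Then $\sigma^t=\delta_t^{-1}\circ\sigma\circ\delta_t$ is a physical state whose classical limit is the point mass at $ty$. Its coefficients are

$$
\sigma^t_k(f)=t^{-2k}\sigma_k\big(f(t\,\cdot)\big).
$$

Define an invariant counterterm $\kappa^t=\sum_k\lambda^k\kappa^t_k$ by

$$
\kappa^t_k(f)=\sum_{j<2k}t^{j-2k}\sigma_k(f_{(j)}),\qquad f\in C^\infty(U_N).
$$

By Taylor's theorem, the distributions $\sigma_k^t-\kappa_k^t$ are equicontinuous, uniformly in $y$ and $t$. Also $\kappa_0^t=0$. If $p\in\mathcal W$ has weight $m$ and $\sigma(p)=\sum_rc_r\lambda^r$, then

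$$
\kappa^t(p)=\sum_{2r>m}t^{m-2r}c_r\lambda^r. \tag{4.2}
$$

In particular, $\kappa^t$ vanishes on $1$. By Corollary 3.4 it vanishes on $\mathcal L$ as well. For an arbitrary series $g$ we have $\kappa^t(g)=\sum_m\kappa^t(g_{(m)})$, and this sum converges $\lambda$-adically.

Next choose points $t_ly_l$ whose orbits are dense in $O=Z_{N,\rm reg}\cap\{|z|<\varrho\}$. Let $\sigma^{(l)}$ be the given state at $y_l$, and set

$$
\nu=\sum_l2^{-l}\mathrm e^{-1/t_l}\,(\sigma^{(l)})^{t_l}.
$$

The exponential factors make this sum converge in every order. So $\nu$ is a physical functional, independent of $y$ and $t$. Its classical limit gives positive mass to every non-empty open subset of $O$. We claim that

$$
\omega=\sigma^t-\kappa^t+\lambda\nu \tag{4.3}
$$

is positive.

Let $g$ have order $s\le\infty$ on $O$, and put

$$
p_m=\operatorname{Av}\sum_{i+j=m}\overline{g_{(i)}}\star g_{(j)},\qquad\text{so that}\qquad\kappa^t(\bar g\star g)=\sum_m\kappa^t(p_m).
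$$

By Lemma 3.1 each $g_{(j)}$ has order at least $s$. For finite $s$ we can therefore write $g_{(j)}\equiv\lambda^su_j$ over the regular part. Then $\overline{g_{(i)}}\star g_{(j)}-\lambda^{2s}\bar u_i\star u_j$ lies in $\mathcal J+\overline{\mathcal J}$ there. By (2.1), $p_m$ has order at least $2s$.

If $s=\infty$, all $p_m$ lie in $\mathcal L$. Then $\kappa^t(\bar g\star g)=0$, and so $\omega(\bar g\star g)\ge0$.

Let $s<\infty$. If $m\le4s+1$, Proposition 3.6 shows that $p_m$ is a scalar modulo $\mathcal L$, so $\kappa^t(p_m)=0$. If $m\ge4s+2$, then (4.2) gives $\kappa^t(p_m)=O(\lambda^{2s+2})$. Together with Lemma 2.4 this yields

$$
\kappa^t(\bar g\star g)=O(\lambda^{2s+2}),\qquad\lambda\nu(\bar g\star g)\ge c\lambda^{2s+1}
$$

for some $c>0$. Both series are real, and $\sigma^t(\bar g\star g)\ge0$. Hence $\omega(\bar g\star g)>0$, which proves the claim.

All three terms of (4.3) are invariant and vanish on $\mathbf J(\xi)\star\mathbf J(\xi)$. So $\omega$ is physical. We assign to $ty$ the state $\omega/(1+\lambda\nu(1))$. The resulting family is equicontinuous in each order and Borel in $ty$. $\square$

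**Lemma 4.4.** *Under the hypotheses of Theorem 4.2, every point of $M_{\rm red}$ has a neighbourhood which indexes a uniform family.*

*Proof.* We use induction on the stabilizer $H$ and work in the slice, where $\chi=0$. If $H$ is finite, take the averages of the point evaluations.

Let $\dim H>0$. Then $Z_N\ne\{0\}$, because the regular points are dense. The points of $\{0\}\times Z_N$ on a small sphere form a compact set, and their stabilizers are proper subgroups of $H$. By induction and compactness, their orbits index a uniform family on $M$. We cut this family off inside $\tilde U$, transfer it to $U$, and restrict it to functions on $U_N$. Proposition 4.3 then gives a uniform family $(\omega^y)$ indexed by a neighbourhood of the vertex in $Z_N/H$.

For $v$ near $0$ in $V_0$ put $\omega^{(v,y)}(f)=\omega^y(f(v,\cdot))$. With $\partial$ denoting holomorphic derivatives along $V_0$, we have

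$$
(\bar f\star f)(v,\cdot)=\sum_\alpha\frac{\lambda^{|\alpha|}}{\alpha!}\,\overline{\partial^\alpha f(v,\cdot)}\star\partial^\alpha f(v,\cdot).
$$

So these functionals are positive. They form a uniform family on $U$, which Proposition 2.5 transfers back to $M$. $\square$

*Proof of Theorem 4.2.* Let $\mu$ be the given measure. By Lemma 4.4 and compactness, its support indexes a uniform family. Put

$$
\omega=\int\omega^y\,\mathrm d\mu(y).
$$

By equicontinuity, its coefficients are compactly supported distributions. It is positive, since integrals of non-negative series are non-negative. It is normalized, vanishes on $\mathcal J$, and satisfies $\omega_0=\mu$. $\square$

### 4.3 The Reduced \*-Algebra

We identify two invariant observables if they have the same value in all physical states, and call the quotient $\mathcal A_{\rm phys}$. This definition does not refer to the stratification. Recall from [19] that $C^\infty(M_{\rm red})$ consists of the restrictions to $C$ of invariant smooth functions.

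**Corollary 4.5.** *Assume the hypotheses of Theorem 4.1.*

*i.) One has $\mathcal A_{\rm phys}=\mathcal A^G/\mathcal J_{\rm reg}^G$. This is a $\lambda$-torsion-free, $\lambda$-adically complete \*-algebra with sufficiently many positive functionals. It embeds into the reduced star product algebra $\mathcal Q(M_{\rm reg})$ of the orbifold $C_{\rm reg}/G$.*

*ii.) If $G$ acts freely on $C$, then $\mathcal A_{\rm phys}$ is the reduced quantum BRST \*-algebra of [8].*

*iii.) Let $(\star,\mathbf J)$ be Wick normalized. Then the classical limits of the physical states are exactly the compactly supported probability measures on $M_{\rm red}$. The quotient of $\mathcal A_{\rm phys}/\lambda\mathcal A_{\rm phys}$ by their common kernel is the Poisson algebra $C^\infty(M_{\rm red})$.*

*Proof.* By Theorem 4.1, all physical states vanish on $\mathcal J^G_{\rm reg}$. An invariant element outside $\mathcal J_{\rm reg}$ has a leading term which is non-zero on some regular orbit. A physical state supported on that orbit does not vanish on it. This proves the formula in i.) and the statement on positive functionals. The ideal $\mathcal J^G_{\rm reg}$ is the kernel of the \*-homomorphism $\mathcal A^G\to\mathcal Q(M_{\rm reg})$. The target is torsion-free and separated, which gives the rest of i.).

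In the free case, $\boldsymbol\iota^*$ identifies $\mathcal A_{\rm phys}$ with $(C^\infty(M_{\rm red})[[\lambda]],\star_{\rm red})$. This is the reduced BRST \*-algebra by [8, Sect. 4.2], which proves ii.).

The first claim of iii.) is Theorem 4.2. An invariant function is annihilated by all these measures exactly when it vanishes on $C$, which gives the second claim. $\square$

**Remark 4.6.** Three points are not settled here.

- We do not claim that the surjection $\mathcal A_{\rm phys}/\lambda\mathcal A_{\rm phys}\to C^\infty(M_{\rm red})$ is injective. It is the physical states, and the classical observables which they distinguish, that have the expected classical limit.
- The first order condition makes the constraints in a slice homogeneous, and Wick normalization supplies the state at the vertex. We have not decided whether these conditions are necessary.
- If $C_{\rm reg}$ is not dense in $C$, the right side of (1.1) has to be replaced by a condition on the principal stratum. That case is not treated.

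## References

[1] Arms, J. M., Gotay, M. J., Jennings, G.: *Geometric and algebraic reduction for singular momentum maps*. Adv. Math. **79** (1990), 43–103.

[2] Bordemann, M., Herbig, H.-C., Pflaum, M. J.: *A homological approach to singular reduction in deformation quantization*. arXiv:math-ph/0603078.

[3] Bordemann, M., Herbig, H.-C., Waldmann, S.: *BRST cohomology and phase space reduction in deformation quantization*. Commun. Math. Phys. **210** (2000), 107–144.

[4] Bordemann, M., Neumaier, N., Waldmann, S.: *Homogeneous Fedosov star products on cotangent bundles I*. Commun. Math. Phys. **198** (1998), 363–396.

[5] Bordemann, M., Waldmann, S.: *Formal GNS construction and states in deformation quantization*. Commun. Math. Phys. **195** (1998), 549–583.

[6] Bursztyn, H., Waldmann, S.: *On positive deformations of \*-algebras*. In: Conférence Moshé Flato 1999, Math. Phys. Stud. **22**, Kluwer, 2000, 69–80.

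[7] Bursztyn, H., Waldmann, S.: *Hermitian star products are completely positive deformations*. Lett. Math. Phys. **72** (2005), 143–152.

[8] Esposito, C., Kraft, A., Waldmann, S.: *BRST reduction of quantum algebras with \*-involutions*. arXiv:1910.06651.

[9] Fedosov, B. V.: *Non-abelian reduction in deformation quantization*. Lett. Math. Phys. **43** (1998), 137–154.

[10] Grundling, H., Hurst, C. A.: *Algebraic quantization of systems with a gauge degeneracy*. Commun. Math. Phys. **98** (1985), 369–390.

[11] Gutt, S., Waldmann, S.: *Involutions and representations for reduced quantum algebras*. Adv. Math. **224** (2010), 2583–2644.

[12] Herbig, H.-C., Iyengar, S. B., Pflaum, M. J.: *On the existence of star products on quotient spaces of linear Hamiltonian torus actions*. arXiv:0811.2152.

[13] Kempf, G., Ness, L.: *The length of vectors in representation spaces*. In: Algebraic Geometry, Lecture Notes in Math. **732**, Springer, 1979, 233–243.

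[14] Neumaier, N.: *Local ν-Euler derivations and Deligne's characteristic class of Fedosov star products and star products of special type*. Commun. Math. Phys. **230** (2002), 271–288.

[15] Newman, D. J., Shapiro, H. S.: *Certain Hilbert spaces of entire functions*. Bull. Amer. Math. Soc. **72** (1966), 971–977.

[16] Pflaum, M. J., Rudolph, G., Schmidt, M.: *Deformation quantization and homological reduction of a lattice gauge model*. arXiv:1912.12819.

[17] Reichert, T., Waldmann, S.: *Classification of equivariant star products on symplectic manifolds*. Lett. Math. Phys. **106** (2016), 675–692.

[18] Schmitt, P., Schötz, M.: *Symmetry reduction of states I, II*. arXiv:2107.04900, arXiv:2110.03437.

[19] Sjamaar, R., Lerman, E.: *Stratified symplectic spaces and reduction*. Ann. of Math. **134** (1991), 375–422.
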